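\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\KL}{\mathbf{KL}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\bigOtil}{\widetilde{\mathcal{O}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\aA}{\mathbf{a}}
\newcommand{\bB}{\mathbf{b}}
\newcommand{\mM}{\mathbf{m}}
\newcommand{\mnorm}[1]{\|#1\|_{\infty}}
\newcommand{\beps}{\bar{\varepsilon}}

\title{On Unbalanced Optimal Transport: A Globally Accelerated\\ Sinkhorn Algorithm and a Matching Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Unbalanced Optimal Transport (UOT) problem with Kullback--Leibler penalties of weight $\tau$, for two measures with at most $n$ components, combined mass $M$ and cost matrix $C$. The Sinkhorn algorithm is known to reach accuracy $\varepsilon$ in $\bigOtil(\tau M/\varepsilon)$ iterations of cost $\bigO(n^2)$. We give a variant with momentum that has the same cost per iteration and needs only $\bigOtil(N)$ iterations, where $N=\min\{\sqrt{\tau M/\varepsilon},\,\mnorm{C}M/\varepsilon\}$. In particular, the complexity $\bigOtil(n^2/\varepsilon)$ becomes $\bigOtil(n^2/\sqrt{\varepsilon})$. The bound is global and does not depend on the smallest weight. To our knowledge, earlier accelerated guarantees for UOT are either local or polynomial in $n$ in their iteration count. We also prove that $\Omega(N)$ iterations are necessary for every method that updates the coordinates by a common rule. The main tool is a new estimate: halving the entropic parameter $\eta$ moves the optimal dual solution by only $\bigOtil(\sqrt{\tau\eta})$ in the supremum norm.
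\end{abstract}

\section{Introduction}\label{sec:intro}

Optimal Transport (OT) compares two measures of equal mass through the cheapest plan that carries one onto the other. Unbalanced Optimal Transport (UOT) replaces the marginal constraints by penalties \cite{Liero}, so that mass can be created or destroyed. This has made it useful in supervised learning \cite{Frogner} and in single-cell biology \cite{Schiebinger}. Large instances are usually solved by adding an entropic term and running the Sinkhorn algorithm \cite{Cuturi,Chizat}. Its iterations only multiply vectors by a kernel matrix, so they parallelize well and need little memory.

For OT, the Sinkhorn algorithm reaches accuracy $\varepsilon$ in $\bigOtil(1/\varepsilon^2)$ iterations \cite{Altschuler,Dvurechensky}, and the area-convexity method of \cite{Sherman,Jambulapati} needs $\bigOtil(1/\varepsilon)$. For UOT with Kullback--Leibler (KL) penalties of weight $\tau$ and combined mass $M$, Pham, Le, Ho, Pham and Bui \cite{Pham} proved that $\bigOtil(\tau M/\varepsilon)$ Sinkhorn iterations suffice. Their proof rests on the geometric rate $\tau/(\tau+\eta)$ of the dual iterates, where $\eta$ is the entropic parameter.

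Several later works aim at this rate. The translation-invariant iteration of \cite{Sejourne} removes one slow direction of the dual problem. The gradient extrapolation method of \cite{Nguyen} has a stated bound of $\bigO(\kappa\log(\tau n/\varepsilon))$ iterations, where $\kappa$ is the reciprocal of the smallest weight, so that $\kappa\ge n/M$. The work closest to ours is that of Genans \cite{Genans}. For a $\chi^2$ penalty on one marginal with nearly uniform weights, it shows that the semi-dual has condition number $\bigO(1/\eta)$ at the optimum, and that an adaptive Nesterov method \emph{locally} needs $\bigO(\eta^{-1/2}\log(1/\delta))$ iterations for accuracy $\delta$. The global guarantee there uses a condition number of order $n/\eta$. For OT, momentum has been combined with Sinkhorn steps in \cite{Lin,Guminov}, at the price of a polynomial factor in $n$, and in \cite{ChenXu}, where the accelerated rate is local or conditional on the number of restarts. Among first-order methods whose iteration count is polylogarithmic in $n$, we know of no global bound for UOT with a better power of $1/\varepsilon$ than that of \cite{Pham}.

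A separate line of work treats transport as a network flow problem. The algorithm of \cite{ChenKyng} for separable convex costs solves such problems to high accuracy in time $n^{2+o(1)}$; see also \cite{TwoSparse} for convex generalized flows. For linear costs, $\bigOtil(n^2)$ work and $\bigOtil(\sqrt n)$ parallel depth are possible \cite{Brand}. These methods rely on dynamic graph data structures, and we do not improve on their sequential running time at high accuracy. Our subject, as in \cite{Pham}, is the number of kernel products. Up to a factor $\log n$, it also bounds the parallel depth.

\paragraph{Our Contribution.} We determine this number up to logarithmic factors. Let
\begin{equation}\label{eq:N}
N:=\min\Big\{\sqrt{\frac{\tau M}{\varepsilon}},\ \frac{\mnorm{C}M}{\varepsilon}\Big\}.
\end{equation}
\begin{itemize}
\item For the entropic problem, we replace the contraction factor $1-\Theta(\eta/\tau)$ by $1-\Omega(\sqrt{\eta/\tau})$. The new rate holds after $\bigOtil(\sqrt{\tau/\eta})$ preliminary iterations started from zero (Theorem~\ref{thm:entropic}).
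\item We find an $\varepsilon$-approximate plan for the unregularized problem in
\[
\bigO\big(n^2\,N\,\sqrt{\log n}\,\log^2(nN)\big)
\]
operations, for arbitrary positive weights and nonnegative costs (Theorem~\ref{thm:main} and Corollary~\ref{cor:complexity}).
\item We show that $N/16-2$ rounds are necessary for a class of methods that contains the Sinkhorn algorithm, its usual accelerations, and ours (Theorem~\ref{thm:lower}).
\end{itemize}

The obstacle to acceleration is that the dual Hessian can change by a constant factor when the iterate moves by $\eta$ in the supremum norm. Local arguments therefore see only a neighborhood of radius about $\eta$. We show that a clipped Sinkhorn step keeps the marginals bounded throughout a box of much larger radius $\bigOtil(\sqrt{\tau\eta})$, even with momentum (Lemma~\ref{lem:invariant}). We also show that a box of this size around the solution for $4\eta$ contains the solution for $\eta$ (Lemma~\ref{lem:stability}).

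Some ingredients are borrowed. The potential function is Nesterov's \cite{Nesterov}, and using a Sinkhorn step as its descent step goes back to \cite{Lin,Guminov}. Boxes and truncated steps appear in \cite{Sherman,Jambulapati,AllenZhu}. Decreasing $\eta$ in stages is standard; \cite{Schmitzer} supports it for OT with a stability bound that grows at least linearly in $n$, and \cite{Nenna} gives asymptotic rates as $\eta\to0$ for a fixed UOT instance. Our proof of Lemma~\ref{lem:stability} uses exponential weights in the manner of Agmon \cite{Agmon}.

\paragraph{Organization.} Section~\ref{sec:setup} recalls the primal and dual problems. Section~\ref{sec:analysis} presents the algorithm and proves the upper bounds. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:discussion} lists open questions. The proofs of the more routine lemmas are in the supplement.

\paragraph{Notation.} The norms $\|\cdot\|_1$ and $\mnorm{\cdot}$ are entrywise, also for matrices. Products, quotients, logarithms, minima and inequalities of vectors are taken coordinate by coordinate. Rows and columns are both called \emph{nodes}. For a vector $w=(u,v)$ indexed by nodes, $w_i$ is a row coordinate, $w_j$ is a column coordinate, and $w_\ell$ is either. Constants in $\bigO(\cdot)$ are absolute, and $\bigOtil(\cdot)$ hides logarithmic factors. Real arithmetic, $\exp$ and $\log$ have unit cost.

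\section{Unbalanced Optimal Transport with Entropic Regularization}\label{sec:setup}

Let $\aA$ and $\bB$ be positive vectors of length at most $n$, where $n\ge2$, and put $\mM=(\aA,\bB)$. The marginals of a nonnegative matrix $X$ are $DX=(X\one,X^\top\one)$. The UOT problem and its entropic version minimize, over $X\ge0$,
\[
f(X):=\langle C,X\rangle+\tau\,\KL(DX\|\mM)\qquad\text{and}\qquad g_\eta(X):=f(X)-\eta H(X).
\]
Here $\KL(p\|q)=\sum_\ell\big(p_\ell\log(p_\ell/q_\ell)-p_\ell+q_\ell\big)$ and $H(X)=-\sum_{ij}X_{ij}(\log X_{ij}-1)$.

\begin{definition}
A matrix $X\ge0$ is an $\varepsilon$-approximate plan if $f(X)\le\min f+\varepsilon$.
\end{definition}

For $w=(u,v)$, define
\[
B_\eta(w)_{ij}:=e^{(u_i+v_j-C_{ij})/\eta},\qquad p_\eta(w):=DB_\eta(w),\qquad q(w):=\mM\,e^{-w/\tau}.
\]
The dual of the entropic problem is to minimize
\[
h_\eta(w):=\eta\|B_\eta(w)\|_1+\tau\|q(w)\|_1,\qquad\text{with}\qquad \nabla h_\eta=p_\eta-q .
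\]
This function is strictly convex and coercive. We write $w_\eta$ for its minimizer, $X_\eta=B_\eta(w_\eta)$, and $q_\eta=q(w_\eta)=DX_\eta$. Substitution shows that $\nabla g_\eta(X_\eta)=0$. Expanding $g_\eta$ around $X_\eta$ therefore gives
\begin{equation}\label{eq:bregman}
g_\eta(X)-g_\eta(X_\eta)=\eta\,\KL(X\|X_\eta)+\tau\,\KL(DX\|q_\eta)\qquad(X\ge0).
\end{equation}

\section{Complexity Analysis of the Accelerated Sinkhorn Algorithm}\label{sec:analysis}

\subsection{Notations and Assumptions}

We assume only that $\aA,\bB,\tau$ are positive and that $C$ has finite nonnegative entries. Put $\alpha=\|\aA\|_1$, $\beta=\|\bB\|_1$, $M=\alpha+\beta$ and $\Gamma=\mnorm C$. Let $\gamma\le\Gamma$ be the largest of the row minima and column minima of $C$. Given a target value $\eta$, let $L$ be any number such that
\begin{equation}\label{eq:L}
L\ \ge\ \max\big\{\log(2n),\ \mnorm{\log\mM},\ \gamma/\tau,\ \log(\tau/\eta)\big\}.
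\end{equation}
Note that $L>1$. In the proof of Theorem~\ref{thm:main}, a pruning step makes $L$ logarithmic for every input.

The algorithm visits several values $\zeta$ of the entropic parameter. For each of them we use
\[
\sigma_\zeta:=\frac{\zeta\tau}{\zeta+\tau},\qquad t_\zeta(w):=\log\frac{q(w)}{p_\zeta(w)},\qquad S_\zeta(w):=w+\sigma_\zeta\,t_\zeta(w).
\]
The map $S_\zeta$ applies the Sinkhorn update to the rows and the columns at the same time. An \emph{iteration} is one evaluation of $p_\zeta$ together with $\bigO(n)$ further operations. It takes one product with the kernel $e^{-C/\zeta}$ and one with its transpose.

\subsection{Accelerated Sinkhorn Algorithm}

Algorithm~\ref{alg:box} refines a point $\bar w$ that is known to be within distance $R$ of $w_\zeta$. The sequence $x^k$ takes half a Sinkhorn step, clipped from above only. The sequence $z^k$ carries the momentum and is confined to the box of radius $R$ around $\bar w$. Algorithm~\ref{alg:main} calls this routine while dividing the entropic parameter by four.

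\begin{algorithm}[ht]
\caption{BOX\_SINKHORN$(\zeta,\bar w,R,\delta)$}\label{alg:box}
\begin{algorithmic}
\STATE $\theta=\sigma_\zeta/(16R)$, \quad $W=q(\bar w)$, \quad $K=\lceil(10L+2\log(\tau/\delta))/\theta\rceil$
\STATE $x^0=\min\{\bar w,S_\zeta(\bar w)\}$, \quad $z^0=\bar w$
\FOR{$k=0,\dots,K-1$}
\STATE $y^k=(x^k+\theta z^k)/(1+\theta)$
\STATE $x^{k+1}=y^k+\frac12\sigma_\zeta\min\{t_\zeta(y^k),1\}$
\STATE $z^{k+1}=(1-\theta)z^k+\theta y^k-2\tau\theta\,\nabla h_\zeta(y^k)/W$, clipped coordinatewise to $[\bar w-R,\bar w+R]$
\ENDFOR
\STATE \textbf{Output:} $x^K$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{ACCELERATED\_SINKHORN$(\eta,\delta)$}\label{alg:main}
\begin{algorithmic}
\STATE Put $\eta_s=4^s\eta$ and $r_s=\sqrt{\tau\eta_s}$. Let $I\ge0$ be the least integer with $\eta_{I+1}>\tau/(240L)^2$.
\STATE Starting from $w=0$, repeat $w\leftarrow S_{\eta_I}(w)$ for $\lceil(1+\tau/\eta_I)\log(6\tau L/r_I)\rceil$ iterations.
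\FOR{$s=I-1,\dots,0$}
\STATE $w\leftarrow$ BOX\_SINKHORN$(\eta_s,w,60Lr_s,r_s)$
\ENDFOR
\STATE \textbf{Output:} BOX\_SINKHORN$(\eta,w,r_0,\delta)$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:entropic}
Let $0<\eta\le\tau/64$ and $0<\delta\le\tau$, and let $L$ satisfy \eqref{eq:L}. Algorithm~\ref{alg:main} reaches its last call after $\bigO(L^2\sqrt{\tau/\eta})$ iterations, and the iterates of that call satisfy
\[
\mnorm{x^k-w_\eta}\le\tau\exp\Big(5L-\frac{k}{33}\sqrt{\frac\eta\tau}\Big).
\]
The output is within $\delta$ of $w_\eta$ in the supremum norm, and the total number of iterations is
\[
\bigO\Big(\sqrt{\tau/\eta}\,\big(L^2+\log(\tau/\delta)\big)\Big).
\]
\end{theorem}

\begin{remark}
Theorem 1 of \cite{Pham} bounds the same error by a multiple of $(\tau/(\tau+\eta))^k$. The order of our final rate agrees with the local rate in \cite{Genans}. The new point is that the whole run costs $\bigOtil(\sqrt{\tau/\eta})$ iterations when $L$ is logarithmic.
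\end{remark}

\begin{theorem}\label{thm:main}
Let $\varepsilon>0$ and define $N$ by \eqref{eq:N}. If $N\le1$, an $\varepsilon$-approximate plan is available in closed form. If $N>1$, one is obtained from a single run of Algorithm~\ref{alg:main} with
\[
\bigO\big(N\sqrt{\log n}\,\log^2(nN)\big)
\]
iterations, together with the $\bigO(n^2)$ pre- and post-processing described in Section~\ref{sec:proof2}.
\end{theorem}

\begin{corollary}\label{cor:complexity}
For $N>1$, an $\varepsilon$-approximate plan can be computed deterministically with $\bigO(n^2N\sqrt{\log n}\log^2(nN))$ operations and parallel depth $\bigO(N\log^{3/2}(n)\log^2(nN))$.
\end{corollary}

\begin{proof}
An iteration has $\bigO(n^2)$ operations and depth $\bigO(\log n)$. The pre- and post-processing consist of a constant number of entrywise operations and reductions, so they obey the same bounds.
\end{proof}

\begin{remark}
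For constant $\tau$ and $M$ the complexity is $\bigOtil(n^2/\sqrt\varepsilon)$, against $\bigOtil(n^2/\varepsilon)$ in \cite{Pham}. We have more logarithmic factors, so the gain appears once $\tau M/\varepsilon$ exceeds a fixed power of $\log n$. The bound stays finite as $\tau\to\infty$, where it agrees up to logarithms with the bound $\bigOtil(n^2\Gamma M/\varepsilon)$ for OT in \cite{Jambulapati}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:entropic}}

We begin with two elementary lemmas, both proved in the supplement. The contraction property in the first is well known \cite{Chizat,Pham}.

\begin{lemma}\label{lem:map}
Let $\zeta>0$. The map $S_\zeta$ fixes $w_\zeta$, reverses the coordinatewise order, and is $\frac{\tau}{\tau+\zeta}$-Lipschitz in the supremum norm. Moreover, if $c\ge0$ and every coordinate of $\Delta$ is at most $c\,\sigma_\zeta$, then
\begin{equation}\label{eq:tmove}
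t_\zeta(w+\Delta)\ge t_\zeta(w)-\Delta/\sigma_\zeta-c .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:apriori}
For every $\zeta>0$ we have $\mnorm{X_\zeta}\le e^L$, \ $e^{-5L}\le q_\zeta\le e^{2L}$, \ and \ $\mnorm{w_\zeta}\le6\tau L$.
\end{lemma}

The next lemma is the key estimate.

\begin{lemma}\label{lem:stability}
If $0<\zeta'\le\zeta\le\tau/(400L^2)$, then $\mnorm{w_\zeta-w_{\zeta'}}\le29L\sqrt{\tau\zeta}$.
\end{lemma}

\begin{proof}
Write $X=X_\zeta$, $X'=X_{\zeta'}$, $d=w_\zeta-w_{\zeta'}$ and $Q=q_\zeta+q_{\zeta'}$. The definitions of $B$ and $q$ give
\begin{equation}\label{eq:two}
d_i+d_j=\zeta\log X_{ij}-\zeta'\log X'_{ij},\qquad q_{\zeta'}-q_\zeta=Q\tanh\frac{d}{2\tau}.
\end{equation}
We first claim that
\begin{equation}\label{eq:edge}
(X'_{ij}-X_{ij})(d_i+d_j)\le\zeta\big(7L(X_{ij}+X'_{ij})+e^{-6L}\big).
\end{equation}
For $x>0$ we have $x\log(1/x)=6Lx+x\log(e^{-6L}/x)\le6Lx+e^{-6L}$. If $d_i+d_j\ge0$, then by \eqref{eq:two} and Lemma~\ref{lem:apriori} the left side of \eqref{eq:edge} is at most
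\[
X'_{ij}(d_i+d_j)=\zeta X'_{ij}\log X_{ij}+\zeta'X'_{ij}\log(1/X'_{ij})\le\zeta\big(7LX'_{ij}+e^{-6L}\big).
\]
If $d_i+d_j<0$, the same argument applies with $(X,\zeta)$ and $(X',\zeta')$ exchanged. This proves the claim.

Let $\lambda=1/\sqrt{\tau\zeta}$. Integrating the convex function $s\mapsto\lambda\cosh(\lambda s)$ from $-d_j$ to $d_i$ shows that
\[
\sinh(\lambda d_i)+\sinh(\lambda d_j)=(d_i+d_j)\,\chi_{ij},\qquad 0\le\chi_{ij}\le\frac\lambda2\big(\cosh(\lambda d_i)+\cosh(\lambda d_j)\big).
\]
Multiply \eqref{eq:edge} by $\chi_{ij}$ and sum over $i$ and $j$. Since $DX=q_\zeta$ and $DX'=q_{\zeta'}$, we obtain
\[
\sum_\ell(q_{\zeta'}-q_\zeta)_\ell\sinh(\lambda d_\ell)\le\frac{\lambda\zeta}{2}\sum_\ell\big(7LQ_\ell+ne^{-6L}\big)\cosh(\lambda d_\ell)\le\omega\sum_\ell Q_\ell\cosh(\lambda d_\ell),
\]
where $\omega:=4L\sqrt{\zeta/\tau}\le1/5$. The last step uses $ne^{-6L}\le e^{-5L}\le LQ_\ell$. By the second identity in \eqref{eq:two}, this becomes
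\begin{equation}\label{eq:agmon}
\sum_\ell Q_\ell\cosh(\lambda d_\ell)\Big[\tanh\frac{|d_\ell|}{2\tau}\,\tanh(\lambda|d_\ell|)-\omega\Big]\le0 .
\end{equation}

The bracket is always at least $-\omega$. Call $\ell$ \emph{far} if $\lambda|d_\ell|\ge20L$. For such a node, $|d_\ell|/(2\tau)\ge5\omega/2$. Since $\tanh s\ge0.9s$ on $[0,1/2]$ and $\tanh(20L)\ge0.9$, its bracket is at least $0.81\cdot5\omega/2-\omega\ge\omega$. Hence \eqref{eq:agmon} and Lemma~\ref{lem:apriori} give
\[
\sum_{\ell\text{ far}}Q_\ell\cosh(\lambda d_\ell)\le\sum_{\ell\text{ not far}}Q_\ell\cosh(\lambda d_\ell)\le2n\cdot2e^{2L}\cdot e^{20L}\le e^{24L}.
\]
Each term on the left is at least $e^{-5L}e^{\lambda|d_\ell|}$. Thus $\lambda|d_\ell|\le29L$ for the far nodes, and so for all nodes.
\end{proof}

We now analyze Algorithm~\ref{alg:box} under the hypothesis
\begin{equation}\label{eq:hyp}
\mnorm{\bar w-w_\zeta}\le R,\qquad\sqrt{\tau\zeta}\le R\le\tau/8 .
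\end{equation}
It implies $\zeta\le\tau/64$ and $\theta<1$. In the next three lemmas we drop the subscript $\zeta$ and write $w^*=w_\zeta$. Let $\mathcal K=\{w:\mnorm{w-w^*}\le2R\}$. Every $w\in\mathcal K$ is within $3\tau/8$ of $\bar w$, and $e^{3/8}<3/2$, so
\begin{equation}\label{eq:compare}
\tfrac23W\le q(w)\le\tfrac32W\qquad(w\in\mathcal K).
\end{equation}
We use the norms $\|x\|_W^2=\sum_\ell W_\ell x_\ell^2$ and $\|G\|_*^2=\sum_\ell G_\ell^2/W_\ell$.

\begin{lemma}\label{lem:invariant}
Under \eqref{eq:hyp}, the points $x^k,y^k,z^k$ lie in $\mathcal K$, and $t(x^k)\ge-3/2$ and $t(y^k)\ge-2$, for all $k$. Moreover, $\mnorm{x^0-w^*}\le R$ and $t(x^0)\ge0$.
\end{lemma}

\begin{proof}
The clipping gives $z^k\in\mathcal K$. By Lemma~\ref{lem:map}, both $\bar w$ and $S(\bar w)$ are within $R$ of $w^*$, and hence so is $x^0$. Since $x^0\le\bar w$, we have $S(x^0)\ge S(\bar w)\ge x^0$, which means $t(x^0)\ge0$.

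Suppose that $x^k\in\mathcal K$ and $t(x^k)\ge-3/2$. Then $y^k\in\mathcal K$ by convexity, and $\mnorm{y^k-x^k}\le4R\theta=\sigma/4$. Inequality \eqref{eq:tmove} with $c=1/4$ gives $t(y^k)\ge-2$. Each coordinate of $x^{k+1}$ lies between those of $y^k$ and $S(y^k)$. Both of these points are in the cube $\mathcal K$, so $x^{k+1}\in\mathcal K$. Finally, \eqref{eq:tmove} with $c=1/2$ gives
\[
t(x^{k+1})\ge t(y^k)-\tfrac12\min\{t(y^k),1\}-\tfrac12\ge\tfrac12t(y^k)-\tfrac12\ge-\tfrac32 .\qedhere
\]
\end{proof}

Lemma~\ref{lem:invariant} says that $p(y^k)\le e^2q(y^k)$. This one-sided bound replaces the smoothness assumption of the usual analysis, through the following lemma, which is proved in the supplement.

\begin{lemma}\label{lem:descent}
Under \eqref{eq:hyp}, \ $h(x^{k+1})\le h(y^k)-\frac{\sigma}{48}\|\nabla h(y^k)\|_*^2$ \ for all $k$.
\end{lemma}

\begin{lemma}\label{lem:box}
Under \eqref{eq:hyp}, \ $\mnorm{x^k-w^*}\le\tau e^{5L-\theta k/2}$ \ for all $k$. In particular, the output of Algorithm~\ref{alg:box} is within $\delta$ of $w^*$.
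\end{lemma}

\begin{proof}
On $\mathcal K$ we have $\nabla^2h\succeq\operatorname{diag}(q)/\tau\succeq\operatorname{diag}(W)/(2\tau)$ by \eqref{eq:compare}. Therefore
\begin{equation}\label{eq:sc}
h(w')\ge h(w)+\langle\nabla h(w),w'-w\rangle+\frac1{4\tau}\|w'-w\|_W^2\qquad(w,w'\in\mathcal K).
\end{equation}
Define $\Phi_k=h(x^k)-h(w^*)+\frac1{4\tau}\|z^k-w^*\|_W^2$. Fix $k$, omit it from $x^k,y^k,z^k$, and put
\[
G=\nabla h(y),\qquad E=(1-\theta)(z-w^*)+\theta(y-w^*).
\]
The box contains $w^*$, so clipping does not increase any coordinate's distance to $w^*$. Hence
\[
\frac1{4\tau}\|z^{k+1}-w^*\|_W^2\le\frac1{4\tau}\|E\|_W^2-\theta\langle G,E\rangle+\tau\theta^2\|G\|_*^2 .
\]
By convexity, $\|E\|_W^2\le(1-\theta)\|z-w^*\|_W^2+\theta\|y-w^*\|_W^2$. Since $\theta(y-z)=x-y$, inequality \eqref{eq:sc} gives
\begin{align*}
-\theta\langle G,E\rangle&=\theta\langle G,w^*-y\rangle+(1-\theta)\langle G,x-y\rangle\\
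&\le\theta h(w^*)+(1-\theta)h(x)-h(y)-\frac{\theta}{4\tau}\|y-w^*\|_W^2 .
\end{align*}
Also $\tau\theta^2=\tau\sigma^2/(256R^2)\le\sigma/256$, because $R^2\ge\tau\sigma$. Adding Lemma~\ref{lem:descent} to these estimates yields $\Phi_{k+1}\le(1-\theta)\Phi_k$.

At the start, $0\le p(x^0)\le q(x^0)\le\frac32W$, so
\[
h(x^0)-h(w^*)\le\langle\nabla h(x^0),x^0-w^*\rangle\le\tfrac32R\|W\|_1 .
\]
The second term of $\Phi_0$ is at most $\frac{R^2}{4\tau}\|W\|_1\le\frac R{32}\|W\|_1$. Thus $\Phi_0\le\frac\tau4\|W\|_1$. Applying \eqref{eq:sc} at $w=w^*$ now gives
\[
\big(\min_\ell W_\ell\big)\mnorm{x^k-w^*}^2\le4\tau\Phi_k\le\tau^2\|W\|_1e^{-\theta k}.
\]
The vector $W$ is within a factor $e^{1/8}$ of $q_\zeta$. By Lemma~\ref{lem:apriori}, $\|W\|_1/\min_\ell W_\ell\le2ne^{7L+1/4}\le e^{10L}$, and the claim follows.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:entropic}.}
We show by downward induction on $s$ that $\mnorm{w-w_{\eta_s}}\le r_s$ after the stage with parameter $\eta_s$.

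For $s=I$ this follows from Lemmas~\ref{lem:map} and~\ref{lem:apriori}. We have $\tau/\eta_I\le(480L)^2$ and $\tau/\eta_I\le\tau/\eta$, so $\tau/\eta_I\le480L\sqrt{\tau/\eta}$. Since $\log(6\tau L/r_I)=\bigO(L)$, this stage takes $\bigO(L^2\sqrt{\tau/\eta})$ iterations.

Let $s<I$. Then $\eta_{s+1}\le\tau/(240L)^2$, so Lemma~\ref{lem:stability} applies. Before stage $s$,
\[
\mnorm{w-w_{\eta_s}}\le r_{s+1}+29Lr_{s+1}\le30Lr_{s+1}=60Lr_s\le\tau/8 .
\]
Thus \eqref{eq:hyp} holds, and Lemma~\ref{lem:box} completes the induction. In this stage $1/\theta=\bigO(L\sqrt{\tau/\eta_s})$ and $10L+2\log(\tau/r_s)\le11L$. It therefore takes $\bigO(2^{-s}L^2\sqrt{\tau/\eta})$ iterations, and the sum over $s$ is $\bigO(L^2\sqrt{\tau/\eta})$.

The last call satisfies \eqref{eq:hyp} with $R=r_0$, because $\eta\le\tau/64$. There $\sigma_\eta\ge64\eta/65$, so $\theta/2\ge\frac1{33}\sqrt{\eta/\tau}$. Lemma~\ref{lem:box} gives the remaining claims. \hfill$\square$

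\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof2}

We need the following inequalities, which are proved in the supplement.

\begin{lemma}\label{lem:basic}
Let $p\ge0$ and $q>0$ be vectors, and let $X\ge0$ have at most $n^2$ entries.
\begin{itemize}
\item[(a)] If $0\le\lambda\le\tau$, then $\lambda\|p-q\|_1\le\tau\KL(p\|q)+\lambda^2\|q\|_1/\tau$.
\item[(b)] If $\mnorm{\log(p/q)}\le s\le1$, then $\KL(p\|q)\le s^2\|q\|_1$. If $p\le q$, then $\KL(p\|q)\le\|q-p\|_1$.
\item[(c)] $H(X)\le2\|X\|_1\log n+1$. If $\mnorm X\le1$, then $H(X)\ge0$.
\end{itemize}
\end{lemma}

The next lemma gives the first term in the definition of $N$.

\begin{lemma}\label{lem:sqrt}
Let $\beps=\varepsilon/(\tau M)$. If $\beps\ge1$, then $X=0$ is an $\varepsilon$-approximate plan. Otherwise, one is found with $\bigO\big(\sqrt{\log(n)/\beps}\,\log^2(n/\beps)\big)$ iterations.
\end{lemma}

\begin{proof}
Divide $\mM$ and $X$ by $M$, divide $C$ by $\tau$, and set $\tau=1$. This divides $f$ by the original $\tau M$. We may thus assume that $\tau=M=1$ and that the required accuracy is $\beps$. Since $f\ge0$ and $f(0)=1$, the first claim holds. Now let $\beps<1$.

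\emph{Pruning.} Put $\kappa_{ij}=(\aA_i\bB_je^{-C_{ij}})^{1/2}\le1$ and $\xi=\beps/(4n^2)$. Keep the rows and columns that contain an entry with $\kappa_{ij}\ge\xi$, and delete the others.

Let $\widehat X$ minimize $f$ and put $\widehat q=D\widehat X$. All coordinates of $\widehat q$ are positive, because $x\log x$ has slope $-\infty$ at zero. On the support of $\widehat X$ the gradient of $f$ vanishes, so $\widehat q_i\widehat q_j=\kappa_{ij}^2$ there. Hence $\widehat X_{ij}\le\kappa_{ij}$ for all $i,j$. Let $Y$ be $\widehat X$ with the deleted rows and columns set to zero. The difference $Y-\widehat X$ is supported where the gradient vanishes, so Lemma~\ref{lem:basic}(b) gives
\begin{equation}\label{eq:prune}
f(Y)-f(\widehat X)=\KL(DY\|\widehat q)\le2\|\widehat X-Y\|_1\le2n^2\xi=\beps/2 .
\end{equation}
If nothing is kept, we output $Y=0$. Otherwise we pass to the kept submatrix. For plans supported on it, this changes $f$ by a constant, and now $\|\mM\|_1\le1$.

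\emph{Choice of parameters.} Set
\[
\eta=\frac{\beps}{64\log(2n)},\qquad\delta=\frac{\eta\beps}{8},\qquad L=2\log\frac1\xi .
\]
Every kept node lies on a kept entry with $\kappa_{ij}\ge\xi$. For that entry, $\aA_i\ge\xi^2$, $\bB_j\ge\xi^2$ and $C_{ij}\le L$. Also $1/\eta\le\xi^{-2}$ and $2n\le\xi^{-2}$, so \eqref{eq:L} holds. Let $w$ be the output of Algorithm~\ref{alg:main} and put $X=B_\eta(w)$. Since $\log(1/\delta)=\bigO(L)$, Theorem~\ref{thm:entropic} gives the stated number of iterations. It also gives $\mnorm{\log(X/X_\eta)}\le2\delta/\eta=\beps/4$.

\emph{Accuracy.} Let $x^*=\|X_\eta\|_1$. By Lemma~\ref{lem:basic}(a) with $\lambda=1$ and Lemma~\ref{lem:basic}(c),
\[
1\ge g_\eta(0)\ge g_\eta(X_\eta)\ge2x^*-2-\eta(2x^*\log n+1).
\]
Since $\eta\le1/64$ and $\eta\log n\le1/64$, we get $x^*\le2$, and then $\|X\|_1\le2e^{1/4}\le3$. The ratios $DX/q_\eta$ obey the same bound as the ratios $X/X_\eta$. By \eqref{eq:bregman} and Lemma~\ref{lem:basic}(b),
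\[
g_\eta(X)-g_\eta(X_\eta)\le(\eta+2)\,x^*\beps^2/16\le3\beps/8 .
\]
Lemma~\ref{lem:basic}(c) gives $\eta H(X)\le6\eta\log(2n)=3\beps/32$ and $H(Y)\ge0$. As $g_\eta(Y)\ge g_\eta(X_\eta)$,
\[
f(X)-f(Y)\le g_\eta(X)-g_\eta(X_\eta)+\eta H(X)\le15\beps/32 .
\]
Together with \eqref{eq:prune}, this shows that $X$, padded with zeros, is $\beps$-approximate.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
Put $\aA^\circ=\sqrt{\beta/\alpha}\,\aA$, $\bB^\circ=\sqrt{\alpha/\beta}\,\bB$ and $\mM^\circ=(\aA^\circ,\bB^\circ)$. Both vectors have mass $\nu=\sqrt{\alpha\beta}\le M/2$. The two marginals of any $X$ have equal mass, so
\[
\KL(DX\|\mM)=\KL(DX\|\mM^\circ)+M-2\nu .
\]
Thus $f$ differs by a constant from $f^\circ_\tau(X):=\langle C,X\rangle+\tau\KL(DX\|\mM^\circ)$, which is nonnegative.

If $N\le1$, then $\tau M\le\varepsilon$ or $\Gamma M\le\varepsilon$. In the first case $X=0$ is $\varepsilon$-approximate. In the second case so is $X=\aA^\circ(\bB^\circ)^\top/\nu$, because $f_\tau^\circ(X)\le\Gamma\nu$.

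Let $N>1$ and $\tau'=2\Gamma^2M/\varepsilon$. If $\tau\le\tau'$, then $\tau M/\varepsilon\le2N^2$, and Lemma~\ref{lem:sqrt} proves the theorem.

If $\tau>\tau'$, then $N=\Gamma M/\varepsilon$ and $\tau'\ge\Gamma$. We apply Lemma~\ref{lem:sqrt} to $f^\circ_{\tau'}$ with accuracy $\varepsilon/2$. For this problem $\beps\ge1/(4N^2)$, so the number of iterations is as claimed. Call the result $X$, and let $\mathbf r$ and $\mathbf c$ be its row and column sums. We round $X$ essentially as in \cite{Altschuler}. Put
\[
X'_{ij}=X_{ij}\min\{1,\aA^\circ_i/\mathbf r_i\}\min\{1,\bB^\circ_j/\mathbf c_j\},\qquad
Z=X'+\frac{(\aA^\circ-X'\one)(\bB^\circ-X'^\top\one)^\top}{\nu-\|X'\|_1}.
\]
A minimum with zero denominator is read as $1$, and $Z=X'$ if $\|X'\|_1=\nu$. Then $Z\ge0$ and $DZ=\mM^\circ$. The mass removed from $X$ is at most $\|(\mathbf r-\aA^\circ)_+\|_1+\|(\mathbf c-\bB^\circ)_+\|_1$. Hence the mass added to $X'$ satisfies
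\[
\nu-\|X'\|_1\le\|(\aA^\circ-\mathbf r)_+\|_1+\|(\mathbf c-\bB^\circ)_+\|_1\le\|DX-\mM^\circ\|_1 .
\]
Lemma~\ref{lem:basic}(a), with $\tau'$ in place of $\tau$ and $\lambda=\Gamma$, now gives
\[
f^\circ_\tau(Z)=\langle C,Z\rangle\le\langle C,X\rangle+\Gamma\|DX-\mM^\circ\|_1\le f^\circ_{\tau'}(X)+\frac{\Gamma^2M}{\tau'}\le\min f^\circ_{\tau'}+\varepsilon\le\min f^\circ_\tau+\varepsilon .
\]
So $Z$ is an $\varepsilon$-approximate plan. \hfill$\square$

\section{A Matching Lower Bound}\label{sec:lower}

Sinkhorn-type methods apply one rule to every row and one rule to every column. We show that this property alone forces $\Omega(N)$ iterations.

\begin{definition}\label{def:coord}
A \emph{$T$-round coordinatewise method} keeps a state at each node. The initial state consists of the node's side (row or column) and its weight. In round $k$, the new state of a node is a function $F_k$ of its old state and of the multiset of pairs $(\text{cost},\text{old state})$ that it forms with the nodes of the other side. After $T$ rounds, the entry $X_{ij}\ge0$ of the output is a function $F_{\rm out}$ of $C_{ij}$ and the states of $i$ and $j$. The states may be arbitrary objects, and the functions may be chosen with full knowledge of the instance.
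\end{definition}

A product with any entrywise function of $C$ takes one round. Step sizes, inner products, line searches and stopping tests are free, since they can be built into the functions. The class therefore contains the Sinkhorn algorithm with any schedule for $\eta$, its overrelaxed, translation-invariant and momentum variants, and conjugate gradient or quasi-Newton methods run through kernel products. It also contains the procedure of Theorem~\ref{thm:main}, whose pre- and post-processing add $\bigO(1)$ rounds. It excludes methods that single out indices, such as greedy or random coordinate selection and the flow algorithms.

\begin{theorem}\label{thm:lower}
Let $\tau,M,\Gamma>0$, let $T\ge0$ be an integer, and let $n$ be any positive multiple of $P=T+2$. There is an $n\times n$ instance with uniform weights, combined mass $M$ and costs in $\{0,\Gamma\}$ on which every $T$-round coordinatewise method outputs a plan with
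\[
f(X)-\min f\ \ge\ M\min\Big\{\frac{\Gamma}{16P},\ \frac{\tau}{64P^2}\Big\}.
\]
Consequently, guaranteeing accuracy $\varepsilon$ on all instances with these parameters requires $T\ge N/16-2$.
\end{theorem}

The proof is an indistinguishability argument on paths, of a kind familiar from distributed computing \cite{Angluin,Linial}.

\begin{proof}
Split the nodes into $n/P$ paths. Number the nodes of each path $1,\dots,2P$, with odd nodes being rows and even nodes being columns. Give cost $0$ to the edges of the paths and cost $\Gamma$ to all other pairs. Give every node the weight $\mu=M/(2n)$. Each path has a perfect matching, so $\min f=0$.

Define the \emph{depth} of node $\ell$ as $\min\{\ell-1,2P-\ell\}$. We claim that after $k$ rounds, all nodes on a given side with depth at least $k$ have the same state. This is clear for $k=0$. Assume it for $k$, and consider a node of depth at least $k+1$. Its two neighbors have depth at least $k$, so they carry the common state $s$ of the other side. The node sees the pair $(0,s)$ twice. It sees cost $\Gamma$ paired with the multiset of all states of the other side, with two copies of $s$ removed. These data, and its own state, are the same for all such nodes on its side. The claim follows.

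Fix a path. Let $x_\ell$ be the output on the edge $\{\ell,\ell+1\}$, put $x_0=0$, and put $d_\ell=x_{\ell-1}+x_\ell$ for $1\le\ell\le P$. The nodes $P-1$ and $P+1$ have depth at least $T$, so $x_{P-1}=x_P=d_P/2$. Iterating the identity $x_\ell-\mu/2=(d_\ell-\mu)-(x_{\ell-1}-\mu/2)$ gives
\[
\frac{|d_P-\mu|}{2}=\Big|x_{P-1}-\frac\mu2\Big|\ge\frac\mu2-\sum_{\ell<P}|d_\ell-\mu| .
\]
Thus $\sum_{\ell\le P}|d_\ell-\mu|\ge\mu/2$ on every path.

Let $y$ be the total mass of $X$ off the paths. Summing over the paths gives $\|DX-\mM\|_1\ge M/(4P)-2y$. Lemma~\ref{lem:basic}(a) with $\lambda=\min\{\Gamma/2,\tau/(8P)\}$ yields
\[
f(X)\ge\Gamma y+\lambda\Big(\frac M{4P}-2y\Big)-\frac{\lambda^2M}{\tau}\ge\frac{\lambda M}{8P},
\]
which is the stated bound. If it is at most $\varepsilon$, then $P\ge\Gamma M/(16\varepsilon)$ or $P\ge\frac18\sqrt{\tau M/\varepsilon}$. In both cases $P\ge N/16$.
\end{proof}

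\section{Discussion}\label{sec:discussion}

Theorems~\ref{thm:main} and~\ref{thm:lower} show that the worst-case number of rounds for coordinatewise methods is $\min\{\sqrt{\tau M/\varepsilon},\mnorm CM/\varepsilon\}$, up to logarithmic factors in $n$ and $N$. The results are theoretical. We have not run experiments, and the constants in Algorithm~\ref{alg:main} were chosen to keep the proofs short.

Three questions remain. First, the two bounds differ by the factor $\sqrt{\log n}\log^2(nN)$. One logarithm comes from Lemma~\ref{lem:stability}, one from the passage to the supremum norm in Lemma~\ref{lem:box}, and $\sqrt{\log n}$ from the entropic bias; we do not know which are necessary. Second, a version that adapts the radius of the box to the instance would be more attractive in practice. Third, Lemma~\ref{lem:stability} uses the fact that each entry of the plan involves exactly two dual variables, so barycenters and multi-marginal problems would need a further idea.

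\appendix
\section{Supplement: Proofs of Remaining Results}

\subsection{Proof of Lemma~\ref{lem:map}}
Since $1/\sigma_\zeta=1/\zeta+1/\tau$, for a row $i$ we have
\[
t_\zeta(w)_i=\log\aA_i-\frac{u_i}{\sigma_\zeta}-\Lambda_i(v),\qquad S_\zeta(w)_i=\sigma_\zeta\big(\log\aA_i-\Lambda_i(v)\big),
\]
where $\Lambda_i(v)=\log\sum_je^{(v_j-C_{ij})/\zeta}$. The function $\Lambda_i$ is nondecreasing, and adding a constant $c$ to all coordinates of $v$ increases it by $c/\zeta$. This gives the order reversal and the Lipschitz constant $\sigma_\zeta/\zeta=\tau/(\tau+\zeta)$. It also gives \eqref{eq:tmove}, because $\sigma_\zeta\le\zeta$. Columns are treated in the same way. Finally, $p_\zeta(w_\zeta)=q(w_\zeta)$, so $w_\zeta$ is a fixed point. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:apriori}}
Write $X=X_\zeta$ and $q=q_\zeta$. The definitions give
\[
X_{ij}^{\zeta/\tau}\,q_i\,q_j=\aA_i\bB_j\,e^{-C_{ij}/\tau},
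\]
and $X_{ij}\le\min\{q_i,q_j\}$. If $X_{ij}\ge1$, then $X_{ij}^2\le\aA_i\bB_j\le e^{2L}$. Hence $\mnorm X\le e^L$ and $q\le ne^L\le e^{2L}$.

Suppose that $q_i<1$, and choose $j$ with $C_{ij}\le\gamma$. Then $X_{ij}<1$, so $q_i\ge\aA_i\bB_je^{-C_{ij}/\tau}/q_j\ge e^{-5L}$. The same argument applies to columns. The last bound follows from $w_\zeta=\tau\log(\mM/q)$. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:descent}}
Write $y=y^k$, let $p,q,t$ denote their values at $y$, and put $\bar t=\min\{t,1\}$. The point $x^{k+1}$ is the midpoint of two points: $y$ with $\sigma\bar t$ added to its row coordinates, and $y$ with $\sigma\bar t$ added to its column coordinates. When one side is fixed, $h$ is separable in the other. Convexity therefore gives
\[
h(y)-h(x^{k+1})\ge\frac12\sum_\ell\big(\varphi_\ell(0)-\varphi_\ell(\sigma\bar t_\ell)\big),\qquad\varphi_\ell(s):=\zeta p_\ell e^{s/\zeta}+\tau q_\ell e^{-s/\tau}.
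\]
Fix $\ell$ and drop the index. Since $\varphi'(s)=qe^{-s/\tau}(e^{s/\sigma-t}-1)$,
\[
\varphi(0)-\varphi(\sigma\bar t)=\sigma q\int_0^{\bar t}e^{-\sigma r/\tau}(1-e^{r-t})\,dr\ge e^{-1/64}\,\sigma q\,J(t),\qquad J(t):=\int_0^{\bar t}(1-e^{r-t})\,dr .
\]
Here we used that $1-e^{r-t}$ has the sign of $\bar t$ on the range of integration, that $r\le1$, and that $\sigma\le\tau/64$.

By Lemma~\ref{lem:invariant}, $t\ge-2$. If $t\le1$, then
\[
(1-e^{-t})^2=\int_0^t2e^{-r}(1-e^{-r})\,dr\le2e^2\int_0^t(1-e^{-r})\,dr=2e^2J(t).
\]
If $t>1$, then $J(t)\ge J(1)=1/e$, and again $(1-e^{-t})^2\le2e^2J(t)$. Now $e^{-1/64}/(2e^2)>1/16$ and $q(1-e^{-t})^2=(p-q)^2/q$. With \eqref{eq:compare}, we conclude that
\[
h(y)-h(x^{k+1})\ge\frac\sigma{32}\sum_\ell\frac{(p_\ell-q_\ell)^2}{q_\ell}\ge\frac{\sigma}{48}\|\nabla h(y)\|_*^2 .
\]
\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:basic}}
\textbf{(a)} For scalars $p\ge0$, $q>0$ and any real $s$, Fenchel's inequality gives
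\[
p\log(p/q)-p+q\ge s(p-q)-q(e^s-1-s).
\]
Take $s=\pm\lambda/\tau$ with the sign of $p-q$, use $e^s-1-s\le s^2$ for $|s|\le1$, and sum over the coordinates.

\textbf{(b)} If $p=qe^r$ with $|r|\le1$, then
\[
p\log(p/q)-p+q=q\sum_{k\ge2}\frac{k-1}{k!}\,r^k\le qr^2,
\]
because $\sum_{k\ge2}(k-1)/k!=1$. If $p\le q$, then $p\log(p/q)\le0$. Summing gives both claims.

\textbf{(c)} Let $x=\|X\|_1$; the case $x=0$ is trivial. Jensen's inequality gives $H(X)\le2x\log n+x-x\log x$, and $x-x\log x\le1$. If all entries of $X$ are at most $1$, every term of $H(X)$ is nonnegative. \hfill$\square$

\end{document}
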